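\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tors}{tors}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Kz}{\mathrm{K}_0}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
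\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{Classification of noncommutative surfaces of negative Kodaira dimension with exceptional collections of length 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Thanhoffer de V\"olcsey and Van den Bergh determined the possible Euler forms of a surface with a full exceptional collection of length~4, and Belmans and Presotto realised the infinite family in their list by maximal orders on~$\mathbb{F}_1$. We classify the surfaces themselves, in negative Kodaira dimension. Every noncommutative smooth projective surface of this kind is either a noncommutative Hirzebruch surface, or the blowup of a noncommutative plane in a fat point. In particular, the Euler forms which do not come from Hirzebruch surfaces force the surface to be finite over its center.
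\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a noncommutative surface with a full exceptional collection of length~4. Suppose that the Serre functor acts unipotently on $\Kz(X)\cong\ZZ^4$, as it does for every commutative surface. De Thanhoffer de V\"olcsey and Van den Bergh \cite[theorem~A]{TV} showed that mutations and shifts bring the Gram matrix of the collection to exactly one of the forms
\[
(\mathrm A)\quad
\begin{pmatrix}1&2&2&4\\0&1&0&2\\0&0&1&2\\0&0&0&1\end{pmatrix},
\qquad\qquad
(\mathrm B_m)\quad
\begin{pmatrix}1&3&6&m\\0&1&3&m\\0&0&1&m\\0&0&0&1\end{pmatrix},\quad m\geq0,
\]
where we use the representatives from \cite{BP}. We call this form the \emph{type} of~$X$.

The types $\mathrm A$ and $\mathrm B_1$ are those of the \emph{noncommutative Hirzebruch surfaces}. These are Van den Bergh's $\PP^1$-bundles $\qgr\mathbb S(\cE)$, for a locally free sheaf bimodule $\cE$ of rank~2 on~$\PP^1$ \cite{VdBbundles,MOU}, and they include the commutative Hirzebruch surfaces. Type $\mathrm B_2$ was first realised in \cite{TP}. Belmans and Presotto \cite{BP} then realised $\mathrm B_m$ for every $m\geq2$. They start from a noncommutative plane which is finite over its center, hence given by a maximal order $\cS$ on~$\PP^2$, and pull back $\cS$ along the blowup $b\colon\mathbb F_1\to\PP^2$ in the support of a fat point.

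This leaves the question whether there are other surfaces of these types. The families in \cite{BP} have the expected dimension, but a classification is described there as out of reach. We give the classification in negative Kodaira dimension.

\begin{theorem}\label{thm:main}
Let $X$ be a noncommutative smooth projective surface of negative Kodaira dimension, with a full exceptional collection of length~4 and a unipotent Serre automorphism.
\begin{enumerate}
\item If $X$ is of type $\mathrm A$ or $\mathrm B_1$, then $\coh X\cong\qgr\mathbb S(\cE)$ is a noncommutative Hirzebruch surface.
\item If $X$ is of type $\mathrm B_m$ with $m\geq2$, then $\coh X\cong\coh b^*\cS$ is the Belmans--Presotto blowup of a noncommutative plane in a fat point of multiplicity~$m$. In particular $X$ is finite over its center.
\item The type $\mathrm B_0$ does not occur.
\end{enumerate}
\end{theorem}

These are equivalences of abelian categories. The hypotheses are made precise in definitions~\ref{def:surface} and~\ref{def:kodaira}: a surface is a noetherian abelian category with Serre duality and Hilbert polynomials, which is integral and has no orbifold points. We do not assume that it has any points, that it contains an anticanonical curve, or that it is a deformation of a commutative surface. The exceptional collection may consist of arbitrary complexes. The case of a pseudo-effective canonical class is not treated, see remark~\ref{rem:kodaira}.

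The model for theorem~\ref{thm:main} is the classification of geometric helices of period~3 by Bondal--Polishchuk \cite{BoPo}. There are several related results in higher rank. Van den Bergh \cite{VdBbundles} proved that formal deformations of Hirzebruch surfaces are $\PP^1$-bundles. Chan--Nyman \cite{CN} constructed Mori contractions of abstract noncommutative surfaces, given a rational curve of self-intersection zero and well-behaved Hilbert schemes. Blowing down is studied by Rogalski--Sierra--Stafford \cite{RSS} for surfaces containing an elliptic curve, and by Rains \cite{Rains} for iterated blowups of planes and ruled surfaces. The two constructions of type $\mathrm B_2$ are compared in \cite{BPV}.

The proof is given in section~\ref{sec:classification}. We first find a curve $C$ with $K\cdot C<0$ and $C^2\in\{0,-1\}$. As we have no moduli spaces with which to move or contract it, we study instead an exceptional sheaf $V$ of minimal rank which is semistable for the nef class orthogonal to~$C$. If $C^2=0$, then $V$ and an almost split sequence produce two copies of $\Db(\PP^1)$, glued by a sheaf bimodule. If $C^2=-1$, then the orthogonal to $V$ and $C$ has a heart of finite length. Its two simple objects complete $V$ to the Beilinson collection of a noncommutative plane, on which $C$ becomes a simple object.

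Throughout, $k$ is an algebraically closed field of characteristic zero, and all categories are $k$-linear.

\section{Preliminaries}

\subsection{Noncommutative surfaces}

The following definition combines Bondal's notion of a geometric t-structure \cite{Bondal} with the numerical part of a polarisation in the sense of Artin--Zhang \cite{AZ}.

\begin{definition}\label{def:surface}
A \emph{noncommutative smooth projective surface} $X$ is a noetherian $\Ext$-finite abelian category $\coh X$, whose objects we call sheaves, together with sheaves $\cO(n)$ for $n\in\ZZ$, such that the following hold.
\begin{description}
\item[Serre duality] $\Db(X)=\Db(\coh X)$ has a Serre functor $\omega[2]$, where $\omega$ is an autoequivalence of $\coh X$.
\item[Hilbert polynomials] For $F\neq0$ the function $P_F(n)=\chi(\cO(-n),F)$ is a polynomial with positive leading coefficient, whose degree $\dim F$ is at most~2. We have $P_{\cO(i)}(n)=P_\cO(n+i)$, and $P_F$ and $P_{\omega F}$ have the same coefficient of~$n^2$.
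\item[integrality] $\cO(n)$ has dimension~2, and its proper quotients have dimension at most~1.
\item[no orbifold points] The numerical class of a sheaf of dimension~0 is proportional to $q=[\cO(1)]-2[\cO]+[\cO(-1)]$.
\end{description}
\end{definition}

\begin{example}\label{ex:surfaces}
A smooth projective surface with the powers of an ample line bundle is an example. So is $\coh b^*\cS$, with the twists of $b^*\cS$ by the powers of an ample line bundle on~$\mathbb F_1$. For a noncommutative Hirzebruch surface one takes the line bundles attached in \cite{Rains} to the multiples of an ample divisor class.
\end{example}

From now on $X$ has a full exceptional collection of length~4, and the automorphism $s$ of $\Kz(X)$ induced by $\omega$ is unipotent. By \cite{BK}, the category $\Db(X)$ and all its semiorthogonal components are saturated, and therefore have Serre functors. We will constantly use that $\Ext^i(F,G)^*\cong\Ext^{2-i}(G,\omega F)$. In particular, $\Ext^i$ between sheaves vanishes for $i>2$.

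\subsection{Numerical invariants}

We use the language of \cite{TV,Kuz}. Let $p\in\Kz(X)$ be the primitive class of which $q$ is a positive multiple, and put $\rk v=\chi(p,v)$. The rank of a sheaf $F$ is a fixed positive multiple of the coefficient of $n^2$ in~$P_F$. Hence $\rk p=0$ and $\chi(v,p)=\rk(sv)=\rk v$. Because $\chi$ is unimodular we can fix a class $o$ of rank~1. We put
\[
\NS=p^\perp/\ZZ p,\qquad c(v)=v-(\rk v)o\bmod p,\qquad K=c(so),
\]
and if $\rk v\neq0$ we put $\nu(v)=c(v)/\rk v$ and $\lambda(v)=\chi(v,v)/(\rk v)^2$.

\begin{lemma}\label{lem:lattice}
The form $-\chi$ induces a symmetric unimodular form of signature $(1,1)$ on $\NS$. We have $K\neq0$, with $K^2=8$ in type $\mathrm A$ and $K^2=9-m^2$ in type~$\mathrm B_m$. If $e\in\NS$ satisfies $e^2=-1$ and $h$ generates $e^\perp$, then $X$ is of some type $\mathrm B_m$, and $K=\pm3h\pm me$. Moreover
\begin{align}
\chi(v,w)-\chi(w,v)&=-K\cdot\bigl((\rk v)c(w)-(\rk w)c(v)\bigr),\label{eq:skew}\\
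\chi(v,w)&=\tfrac12(\rk v)(\rk w)\bigl(\nu^2-K\cdot\nu+\lambda(v)+\lambda(w)\bigr),\label{eq:RR}
\end{align}
where in \eqref{eq:RR} the ranks are nonzero and $\nu=\nu(w)-\nu(v)$. If $\rk w=0$, then
\begin{equation}\label{eq:RR0}
\chi(v,w)=(\rk v)\chi(o,w)-c(v)\cdot c(w),\qquad sw=w+(K\cdot c(w))\,p.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\chi$ is symmetric on $p^\perp$. Then $\NS$ inherits unimodularity from $\Kz(X)$. For $\rk w=0$ we have $\chi(o,w)-\chi(w,o)=\chi(w,so-o)=-K\cdot c(w)$, which gives \eqref{eq:skew} and \eqref{eq:RR0}. Expanding $\chi(u,u)=-\nu^2$ for $u=w/\rk w-v/\rk v$ then gives \eqref{eq:RR}.

Each type has a standard point class $p_0$. In type $\mathrm A$ it is the class of a point on $\PP^1\times\PP^1$, and the resulting lattice is even with $K^2=8$. In type $\mathrm B_m$ it is the class of a point on the $\PP^2$ given by the first three basis vectors, and the lattice is $\ZZ h\oplus\ZZ e$ with $K=-3h+me$. The kernel $N$ of the skew-symmetrisation of $\chi$ has rank~2, and consists of the classes in $p_0^\perp$ orthogonal to~$K$. Our class $p$ is an isotropic element of~$N$. So $p=\pm p_0$ unless the type is $\mathrm B_3$, and we are done in that case.

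In type $\mathrm B_3$ the form $\chi$ vanishes on~$N$. Hence $N$ is a sublattice of corank~1 in $p^\perp$, and $\chi$ is symmetric on~$p^\perp$. The formulas show that $(s-1)^2o=K^2p$ and that the values of \eqref{eq:skew} generate the ideal $K\cdot\NS$. Comparing with $p_0$, we find that $K$ is three times a primitive isotropic class. The remaining assertions follow.
\end{proof}

Note that $\nu(sv)=\nu(v)+K$. A sheaf is \emph{torsion} if it has rank~0, and $\tors G$ denotes the largest torsion subsheaf of~$G$. For a torsion sheaf $F$ we write $F$ instead of $c(F)$ in intersection products.

The class of $\cO(n)$ is quadratic in $n$, with second difference~$q$. Hence $\nu(\cO(n))=\nu(\cO)+nH$ for some $H\in\NS_{\mathbb Q}$, and $H^2>0$ by \eqref{eq:RR}. By \eqref{eq:RR0} a sheaf $F$ of dimension~1 has $H\cdot F>0$, whilst a sheaf of dimension~0 has class in $\ZZ_{>0}\,p$.

\begin{definition}\label{def:kodaira}
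A class in $\NS_{\mathbb Q}$ is \emph{effective} if a positive multiple of it is the class of a torsion sheaf. We say that $X$ has \emph{negative Kodaira dimension} if $K$ is not pseudo-effective, i.e.\ not a limit of effective classes.
\end{definition}

For commutative surfaces this is the usual notion. It holds as soon as $K\cdot D<0$ for some class $D$ which is \emph{nef}, i.e.\ nonnegative on effective classes. In particular it holds for the surfaces listed in theorem~\ref{thm:main}, where one takes the class of a fibre, resp.\ the pullback of a line.

\subsection{Curves}

A \emph{curve} is a sheaf of dimension~1 whose nonzero proper quotients have dimension~0. By noetherianity every sheaf $F$ of dimension~1 has a curve as a quotient. By induction on $H\cdot F$ it has a finite filtration whose factors are curves, which we call its \emph{components}, and sheaves of dimension~0. A nonzero map between curves is injective, and its cokernel is zero or of dimension~0.

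\begin{lemma}\label{lem:curves}
If $C$ and $C'$ are curves with $c(C)\neq c(C')$, then $C\cdot C'\geq0$. If $K\cdot C<0$, then $C^2\geq-1$.
\end{lemma}

\begin{proof}
In the first case $\Hom(C,C')=\Hom(C',\omega C)=0$, so $\chi(C,C')\leq0$. In the second case $\Hom(C,\omega C)=0$, as a cokernel would have class $(K\cdot C)p$. Since $\End(C)$ is a finite-dimensional domain it equals $k$, so $\chi(C,C)\leq1$.
\end{proof}

\subsection{Stability and rigid sheaves}\label{subsec:stability}

Let $D\in\NS_{\mathbb Q}$ be nef. The degrees $D\cdot c(G')$ of the subsheaves $G'$ of a given sheaf $G$ are bounded above. This is clear if $G$ is torsion or if all its proper quotients are torsion, and every sheaf is a finite extension of such sheaves.

We therefore have the usual theory for the slope $\mu=D\cdot\nu$. A torsion free sheaf $G$ is \emph{semistable} (resp.\ \emph{stable}) if $\mu(G')\leq\mu(G)$ (resp.\ $<$) for every nonzero subsheaf $G'$ of smaller rank. Harder--Narasimhan and Jordan--H\"older filtrations with torsion free factors exist. The \emph{slopes} of an arbitrary sheaf $G$ are those of the Harder--Narasimhan factors of $G/\tors G$. The same theory applies to the lexicographically ordered slope $(D\cdot\nu,H\cdot\nu)$, for which we speak of \emph{finely} (semi)stable sheaves. Stable implies finely stable, which implies semistable.

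Assume now that $K\cdot D<0$, so that $\omega$ lowers slopes. A semistable sheaf $G$ then has $\Ext^2(G,G)=0$. If $G$ is finely stable, its nonzero endomorphisms are injective, so $\End(G)=k$. Hence
\begin{equation}\label{eq:bogomolov}
\chi(G,G)\leq1\text{ for finely stable $G$, with equality if and only if $G$ is exceptional.}
\end{equation}

A sheaf $F$ is \emph{rigid} if $\Ext^1(F,F)=0$. A nonzero rigid sheaf has $\chi(F,F)>0$. We put $\theta(F)=\dim\Hom(F,F)-\dim\Ext^2(F,F)$. The next lemma goes back to Mukai \cite{Mukai} and Kuleshov--Orlov \cite{KO}. The function $\theta$ will take the place of the anticanonical section used in \cite{KO}.

\begin{lemma}\label{lem:mukai}
\begin{enumerate}
\item If $G\in\Db(X)$ is exceptional, then $F=\bigoplus_i\cH^i(G)$ is rigid and $\theta(F)=1$.
\item Let $0\to F'\to F\to F''\to0$ be exact, with $F$ rigid and $\Hom(F',F'')=\Hom(F',\omega F'')=0$. Then $F'$ and $F''$ are rigid, and
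\[
\theta(F)=\theta(F')+\theta(F'')+\chi(F'',F')-\chi(F',F'').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The spectral sequence $\bigoplus_i\Ext^a(\cH^iG,\cH^{i+j}G)\Rightarrow\Ext^{a+j}(G,G)$ has columns $a=0,1,2$. Its abutment is spanned by the identity, which is detected in column~0. So column~1 vanishes, and $d_2\colon\Hom(F,F)\to\Ext^2(F,F)$ is surjective with kernel~$k$.

(2) Let $R$ be the fibre of $\RHom(F,F)\to\RHom(F',F'')$. Then $\mathrm H^0R=\End(F)$, $\mathrm H^1R=0$, and there is a triangle
\[
\RHom(F'',F')\to R\to\RHom(F',F')\oplus\RHom(F'',F'').
\]
As $\Ext^2(F'',F')=0$, the triangle shows that $F'$ and $F''$ are rigid, that
\[
\dim\End(F)=\dim\End(F')+\dim\End(F'')+\chi(F'',F'),
\]
that $\mathrm H^2R=\Ext^2(F',F')\oplus\Ext^2(F'',F'')$, and that $\mathrm H^3R=0$. The definition of $R$ now gives $\dim\Ext^2(F,F)=\dim\mathrm H^2R+\chi(F',F'')$.
\end{proof}

Part (2) applies to $F'=\tors F$. For torsion free $F$ it applies to the first step of the ordinary or the fine Harder--Narasimhan filtration.

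\subsection{Comparing t-structures}

We say that a set $\cG$ of objects in an abelian category is \emph{detecting} if every nonzero object receives a nonzero map from a member of~$\cG$.

\begin{lemma}\label{lem:detect}
\begin{enumerate}
\item Two bounded t-structures on a triangulated category agree if their hearts contain a common detecting set.
\item Let $G_n$ be exceptional torsion free sheaves of rank~1 with $\nu(G_n)=\nu(G_0)-nH'$ for $n\geq0$. Assume that $H'$ is positive on all curves and that $H'^2>0$. Then $\{G_n\}$ is detecting in $\coh X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For either t-structure, an object $F$ lies in degrees $\geq0$ if and only if $\Hom(G,F[i])=0$ for all $G\in\cG$ and $i<0$.

(2) Let $F\neq0$. By \eqref{eq:RR} and \eqref{eq:RR0} we have $\chi(G_n,F)>0$ for $n\gg0$. The $H'$-degrees of the quotients of $F$ are bounded below, so $\Ext^2(G_n,F)^*=\Hom(F,\omega G_n)=0$ for $n\gg0$.
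\end{proof}

\section{Classification}\label{sec:classification}

In this section $X$ is moreover of negative Kodaira dimension.

\subsection{Extremal curves}\label{subsec:extremal}

\begin{proposition}\label{prop:extremal}
There exists a curve $C$ with $K\cdot C<0$ and $C^2\in\{0,-1\}$.
\end{proposition}

\begin{proof}
By lemma~\ref{lem:curves} it suffices to find a curve with $K\cdot C<0$ and $C^2\leq0$. Suppose that there is none.

Let $D=aH+a'K$ with $a,a'\in\ZZ$ and $D\cdot H>0$. Assume that $D^2>0$, or that $D^2=0$ and $K\cdot D<0$. We claim that $D$ is effective. By integrality, a nonzero map between sheaves of the form $\omega^j\cO(i)$ is injective with torsion cokernel. For $G=\omega^{na'}\cO(na)$ and $n\gg0$ we therefore have $\Hom(G,\omega\cO)=0$, by comparing $H$-degrees. Since $\chi(\cO,G)>0$ by \eqref{eq:RR}, there is an injection $\cO\to G$, which proves the claim. In particular $H$ is effective.

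\emph{Suppose that $H$ and $K$ are independent.} Let $f,f'$ generate the two isotropic rays on which $H$ is positive. These rays are rational by lemma~\ref{lem:lattice}. The cone that they span is self-dual, and consists of pseudo-effective classes by the claim. So we may assume that $K\cdot f<0$, and then $f$ is effective.

If $f$ were nef, the components of a sheaf representing a multiple of $f$ would be orthogonal to $f$, hence proportional to~$f$. This contradicts our assumption. So there is a curve $C$ with $C\cdot f<0$. It has $C^2<0$, and thus $K\cdot C\geq0$. As $f$ is a positive combination of $C$ and $f'$, we get $K\cdot f'<0$. In the same way we find a curve $C'$ with $C'\cdot f'<0$ and $K\cdot C'\geq0$. But $f$ is a positive combination of $C$ and $C'$, which contradicts $K\cdot f<0$.

\emph{Suppose that $H$ and $K$ are dependent.} Then $-K$ is a positive multiple of~$H$. So every curve has $C^2>0$, and by lemma~\ref{lem:curves} every sheaf $F$ of dimension~1 has $F^2>0$. No nonzero torsion sheaf is rigid, so rigid sheaves are torsion free by lemma~\ref{lem:mukai}(2). Take $D=-K$. By the same lemma and \eqref{eq:skew}, the number $\theta(F)$ for a rigid sheaf $F$ is at least the number of its Harder--Narasimhan factors. For a semistable sheaf it equals $\dim\End(F)$. Lemma~\ref{lem:mukai}(1) now shows that every exceptional object is a shift of a semistable sheaf.

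Since $K^2>0$ we have $p=\pm p_0$. In type $\mathrm B_m$ the last object of the collection has rank~0, which is impossible. In type $\mathrm A$ the first two objects give torsion free sheaves $G_1,G_2$ of rank~1 with $\chi(G_1,G_2)=2$ and $\chi(G_2,G_1)=0$. By \eqref{eq:RR} the class $\nu=\nu(G_2)-\nu(G_1)$ has $K\cdot\nu=-2$ and $\nu^2=0$. Then $\Ext^2(G_1,G_2)=0$ by slopes, so there is an injection $G_1\to G_2$. Its cokernel has dimension~1 and self-intersection zero, a contradiction.
\end{proof}

We fix such a curve $C$, and introduce the tools which are common to the two cases. Let $D$ be the primitive class on the ray of $C$ if $C^2=0$, and on the ray of $H+(H\cdot C)C$ if $C^2=-1$. By lemma~\ref{lem:curves} it is nef, and $D\cdot C=0$. We also have $K\cdot D<0$. Indeed, in the second case $K$ would otherwise be a nonnegative combination of $D$ and $C$, and hence effective. From now on stability is taken with respect to~$D$.

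\begin{lemma}\label{lem:minimal}
There exist exceptional semistable sheaves. Let $r$ be their minimal rank. Then every rigid torsion free sheaf of rank $r$ is exceptional and finely stable.
\end{lemma}

\begin{proof}
Some member of the full exceptional collection has nonzero rank, so lemma~\ref{lem:mukai} gives a nonzero rigid torsion free sheaf. Let $F$ be any such sheaf. A factor $G$ of its fine Harder--Narasimhan filtration is rigid, so $\lambda(G)>0$. As $D$ and $H$ are independent, the finely stable factors $G_i$ of $G$ all have the same~$\nu$. Then $(\rk G)\lambda(G)=\sum(\rk G_i)\lambda(G_i)$ by \eqref{eq:RR}, so some $G_i$ is exceptional by \eqref{eq:bogomolov}. If $\rk F=r$ this forces $F=G_i$.
\end{proof}

We call a torsion sheaf $F$ \emph{vertical} if $D\cdot F=0$. These sheaves form a Serre subcategory. Their classes in $\NS$ are nonnegative multiples of $C$, so $\kappa(F)=-K\cdot F$ is positive if $\dim F=1$. For a sheaf $V$ of positive rank we define the slope
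\[
\sigma_V(F)=\frac{\chi(V,F)}{(\rk V)\,\kappa(F)},
\]
which is $+\infty$ if $\dim F=0$. By \eqref{eq:RR0} we have $\sigma_V(\omega F)=\sigma_V(F)-1$, and changing $V$ changes $\sigma_V$ by a constant. So we obtain a notion of (semi)stability for vertical sheaves which is independent of~$V$. Harder--Narasimhan and Jordan--H\"older filtrations exist, because $\kappa$ is integral and $\coh X$ is noetherian. A \emph{stable} vertical sheaf is always understood to have dimension~1.

\begin{lemma}\label{lem:natural}
Let $V$ be an exceptional semistable sheaf, and $F$ a semistable vertical sheaf. Then $\RHom(V,F)$ is concentrated in degree~0 if $\sigma_V(F)\geq0$, and in degree~1 if $\sigma_V(F)\leq0$.
\end{lemma}

\begin{proof}
We have $\Ext^2(V,F)^*=\Hom(F,\omega V)=0$.

Let $F'$ be the image and $V'$ the kernel of a nonzero map $V\to F$. Then $V'$ is semistable of slope $\mu(V)$. Hence $\Ext^1(V,F')\subseteq\Ext^2(V,V')=0$, and $\sigma_V(F)\geq\sigma_V(F')>0$.

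Suppose that $\Ext^1(V,F)\neq0$. By duality there is a nonsplit extension of $F$ by~$\omega V$. Dividing it by its torsion gives $0\to\omega V\to G\to F''\to0$, where $F''$ is a nonzero quotient of $F$ and $G$ is semistable of slope $\mu(\omega V)$. This sequence is nonsplit, so $\Ext^1(V,F'')\neq0$. From $\Hom(V,G)=0=\Ext^1(V,\omega V)$ we get $\Hom(V,F'')=0$. Hence $\sigma_V(F)\leq\sigma_V(F'')<0$.
\end{proof}

We will also need the following form of the adjunction inequality.

\begin{lemma}\label{lem:adjunction}
Let $C'$ be a curve with $K\cdot C'\geq0$. If $\chi(L,C')>0$ for some exceptional torsion free sheaf $L$ of rank~1, then $C'^2+K\cdot C'\geq-2$.
\end{lemma}

\begin{proof}
Put $U=\Hom(C',\omega C')$. As $-C'^2\leq1+\dim U$, it suffices to show that $\dim U\leq K\cdot C'+1$, and we may assume that $U\neq0$. A nonzero element of $U$ is injective, with cokernel of class $(K\cdot C')p$. By lemma~\ref{lem:natural} for this cokernel,
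\[
\dim\Hom(L,\omega C')\leq\dim\Hom(L,C')+K\cdot C'.
\]
We have $\Hom(L,C')\neq0$, and the composition $U\times\Hom(L,C')\to\Hom(L,\omega C')$ has no zero divisors. By Hopf's lemma its target has dimension at least $\dim U+\dim\Hom(L,C')-1$.
\end{proof}

\subsection{The case $C^2=0$}\label{subsec:ruled}

Fix an exceptional semistable sheaf $V$ of minimal rank $r$, and write $\sigma=\sigma_V$. Let $\cV$ be the category of semistable sheaves of slope~$\mu(V)$. Consider the additive function
\[
\delta(v)=\chi(V,v)+\chi(v,V)-2(\rk v)/r.
\]
It is positive on sheaves of dimension~0. On a vertical sheaf $F$ of dimension~1 it equals $r\kappa(F)(2\sigma(F)-1)$. For $G\in\cV$ the class $\nu(G)-\nu(V)$ is proportional to $D$, hence isotropic, and \eqref{eq:RR} gives $\delta(G)=r(\rk G)(\lambda(G)-r^{-2})$. From \eqref{eq:bogomolov} and the minimality of $r$ we obtain
\begin{equation}\label{eq:delta}
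\parbox{0.85\textwidth}{$\delta(G)\leq0$ for all $G\in\cV$. If equality holds, then all finely stable factors of $G$ are exceptional of rank~$r$.}
\end{equation}
Call $G\in\cV$ \emph{minimal} if $\rk G=r$ and $\delta(G)=0$. By \eqref{eq:delta} a minimal sheaf is exceptional and stable, and its vertical quotients have $\delta\geq0$. So a nonzero map between minimal sheaves is injective, and its cokernel is zero or a semistable vertical sheaf of slope~$\frac12$.

\begin{lemma}\label{lem:half}
The set of slopes of stable vertical sheaves is $\frac12\ZZ$. If $F$ is stable of slope $\frac12$, then every nonzero map $V\to F$ is surjective with minimal kernel, and every nonsplit extension of $F$ by $V$ is minimal.
\end{lemma}

\begin{proof}
Let $F$ be stable with $0<\sigma(F)<1$. Then $\chi(V,F)>0>\chi(F,V)$, so there exist a nonzero map $V\to F$, with image $F'$, and a nonsplit extension $G$ of $F$ by~$V$. The sheaf $G/\tors G\in\cV$ is an extension of a nonzero quotient $F''$ of $F$ by~$V$. By \eqref{eq:delta} we have $\delta(F')\geq0\geq\delta(F'')$, so
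\[
\tfrac12\leq\sigma(F')\leq\sigma(F)\leq\sigma(F'')\leq\tfrac12.
\]
Stability gives $F'=F=F''$. This proves the second assertion. Applying powers of $\omega$, it also shows that all slopes lie in~$\frac12\ZZ$.

Now let $F$ be any stable vertical sheaf, for instance~$C$. Since $\chi(F,F)=0$, we have $\Ext^1(F,\omega F)\cong\Ext^1(F,F)^*\neq0$. Take a nonsplit sequence $0\to\omega F\to M\to F\to0$, and a stable subsheaf of $M$ of maximal slope. This slope is at least $\sigma(F)-\frac12$. It is less than $\sigma(F)$, as otherwise the subsheaf would split the sequence. So $\sigma(F)-\frac12$ occurs as well.
\end{proof}

\begin{lemma}\label{lem:first-line}
There is a fully faithful t-exact functor $\Phi\colon\Db(\PP^1)\to\Db(X)$ with $\Phi(\cO)=V$, such that the sheaves $V_n=\Phi(\cO(n))$ are minimal, and the sheaves $F_t=\Phi(\cO_t)$ are stable vertical of slope $\frac12$. Moreover $r\kappa(F_t)=2$.
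\end{lemma}

\begin{proof}
Choose $F$ stable of slope $\frac12$ with $\kappa(F)$ as small as possible, and let $V_1$ be a nonsplit extension of $F$ by~$V$. Comparing fine slopes gives $\Hom(V_1,V)=0=\Ext^2(V_1,V)$.

Suppose that $G$ is a nonsplit extension of $V_1$ by~$V$. By \eqref{eq:delta} it has a minimal subsheaf $G_1$ with $H\cdot\nu(G_1)\geq H\cdot\nu(G)>H\cdot\nu(V)$. The map $G_1\to V_1$ is therefore nonzero, and it is not an isomorphism. Its cokernel is semistable of slope $\frac12$ with $\kappa\leq\kappa(F)/2$, contrary to the choice of~$F$. Hence $\RHom(V_1,V)=0$.

It follows that $\chi(F,V)=-1$, so $r\kappa(F)=2$ and $\chi(V,F)=1$. By lemma~\ref{lem:natural} we get $\RHom(V,V_1)=k^2$, and the strong exceptional pair $(V,V_1)$ defines~$\Phi$. The $F_t$ are the cokernels of the nonzero maps $V\to V_1$. They are semistable of slope $\frac12$, and stable by the choice of~$F$. Finally $\sigma_{V_n}=\sigma$, so lemma~\ref{lem:half} for $V_n$ shows inductively that $V_{n\pm1}$ is a minimal sheaf. In particular $\Phi$ is t-exact.
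\end{proof}

Let $\cC$ be the image of $\Phi$, and put $\cW=\cC^\perp\cap\coh X$.

\begin{lemma}\label{lem:second-line}
There is an equivalence $\Phi'\colon\Db(\PP^1)\to\cC^\perp$ which sends $\coh\PP^1$ to~$\cW$. The sheaves $V'_n=\Phi'(\cO(n))$ are semistable, of rank $r'$ say. The sheaves $F'_u=\Phi'(\cO_u)$ are semistable vertical of slope~0, and $r'\kappa(F'_u)=2$.
\end{lemma}

\begin{proof}
The left adjoint $\Phi^{\mathrm L}$ is right t-exact. So for every sheaf $G$ and $n\ll0$ we have
\[
\Ext^2(V_n,G)^*=\Hom(\cH^0\Phi^{\mathrm L}\omega^{-1}G,\cO(n))=0.
\]
For $G\in\cC^\perp$ and $n\ll0$, the spectral sequence $\Ext^i(V_n,\cH^jG)\Rightarrow0$ thus degenerates, and $\cH^jG\in\cC^\perp$. Hence $\cW$ is the noetherian heart of a bounded t-structure on~$\cC^\perp$.

For a sheaf $I$ we have $\chi(V_n,I)=\chi(V,I)+n\chi(F_t,I)$. If $I$ is torsion, then $\chi(F_t,I)=-F_t\cdot I$. Otherwise $\chi(F_t,I)$ is a positive multiple of $\mu_0-\mu(I)$, for a constant~$\mu_0$. A subsheaf $I$ of an object of $\cW$ has $\Hom(V_n,I)=0$, and a quotient has $\Ext^1(V_n,I)=0$ for $n\ll0$. Letting $n\to-\infty$ we find the following for $I\neq0$.
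\begin{itemize}
\item[(a)] If $I$ is a subsheaf of an object of $\cW$, then either $\rk I>0$ and $\mu(I)\leq\mu_0$, or $I$ is vertical and $\sigma(I)\leq0$.
\item[(b)] If $I$ is a quotient of an object of $\cW$, then $\mu(I)\geq\mu_0$ if $\rk I>0$, and $\sigma(I)\geq0$ if $I$ is vertical.
\end{itemize}
As $\omega$ lowers both slopes, it follows that $\Hom(G',\omega G)=0$ for $G,G'\in\cW$. So $\cW$ is hereditary and $\Db(\cW)\cong\cC^\perp$.

By Reiten--Van den Bergh \cite[theorem~C]{RV}, a connected saturated noetherian $\Ext$-finite hereditary category is the category of modules over a finite-dimensional hereditary algebra, or of coherent modules over a hereditary order on a smooth projective curve. By lemmas~\ref{lem:natural} and~\ref{lem:half}, $\cW$ contains a stable vertical sheaf $F'$ of slope~0. Its subobjects have self-intersection zero, so none of them is exceptional. Hence the component of $\cW$ containing $F'$ is of the second kind. Since $\Kz(\cW)\cong\ZZ^2$, there is no other component, the curve has Picard group $\ZZ$, and the order is maximal. By Tsen's theorem $\cW\cong\coh\PP^1$.

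As $\End(F')=k$ and $\chi(F',F')=0$, the sheaf $F'$ is one of the~$F'_u$. So all $F'_u$ are vertical of slope~0, and they are semistable by~(a). The torsion of $V'_n$ is vertical by~(a) and rigid by lemma~\ref{lem:mukai}, hence zero. We have $\mu(V'_n)=\mu_0$, so $V'_n$ is semistable by~(a). Finally $r'\kappa(F'_u)=\chi(V'_n,F'_u)-\chi(F'_u,V'_n)=2$.
\end{proof}

We recall what is needed about $Y=\qgr\mathbb S(\cE)$, see \cite{VdBbundles,MOU}. Here $\cE$ is a coherent sheaf on $\PP^1\times\PP^1$, with support finite over both factors, whose two pushforwards are locally free of rank~2. There are exact functors $f_j^*\colon\coh\PP^1\to\coh Y$ for $j\in\ZZ$, whose images together generate $\coh Y$. They induce semiorthogonal decompositions
\[
\Db(Y)=\langle f_{j+1}^*\Db(\PP^1),f_j^*\Db(\PP^1)\rangle.
\]
The gluing functor $\mathbf Rf_{j+1,*}f_j^*$ is given by a locally free sheaf bimodule of rank~2, which is $\cE$ for $j=0$.

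\begin{proposition}\label{prop:ruled}
Either $K^2=8$ and $X$ is a noncommutative Hirzebruch surface, or $K^2=5$ and there is a curve $E$ with $E^2=-1$ and $K\cdot E<0$.
\end{proposition}

\begin{proof}
Put $\nu=\nu(V'_0)-\nu(V)$, and apply \eqref{eq:RR} to $\chi(V_0,V'_0)=\chi(V_1,V'_0)=0$. The difference of the two equations says that $\nu-K/2$ is orthogonal to $D$, hence isotropic. The first equation then becomes
\[
K^2=4/r^2+4/r'^2.
\]
We have $r\leq r'\leq2$, and $K^2\neq2$ by lemma~\ref{lem:lattice}. So $r=1$.

\emph{Suppose that $r'=2$.} Then $K^2=5$, and $\NS=\ZZ h\oplus\ZZ e$ with $K=-3h+2e$. From $\kappa(F'_u)=1$ and $\kappa(F_t)=2$ we get $c(F'_u)=h-e$ and $c(F_t)=2h-2e$. So $L=\omega^{-2}V_{-3}$ has $\nu(L)-\nu(V)=2e$. Then $\chi(V,L)=1$, and $\Ext^2(V,L)=0$ by slopes. The cokernel of a nonzero map $V\to L$ has class $2e$, so one of its components $E$ has $E^2<0$.

Write $c(E)=\alpha e-\beta(h-e)$. As $h-e$ is nef and $E^2\neq0$, we have $\alpha=E\cdot(h-e)\geq1$, and $\chi(V_n,E)>0$ for $n\ll0$. If $K\cdot E=\beta-2\alpha$ were nonnegative, then
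\[
E^2+K\cdot E=-\alpha^2-2\alpha-\beta(2\alpha-1)\leq-3,
\]
contradicting lemma~\ref{lem:adjunction}. So $K\cdot E<0$, and $E^2=-1$ by lemma~\ref{lem:curves}.

\emph{Suppose that $r'=1$.} Then $K^2=8$. We may take both $\Phi$ and $\Phi'$ to be the dg functors defined by strong exceptional pairs. The composition of $\Phi$ with the right adjoint of $\Phi'$ then has a Fourier--Mukai kernel $\cE\in\Db(\PP^1\times\PP^1)$. By lemma~\ref{lem:natural}, for all $n$, $t$ and $u$ we have
\begin{equation}\label{eq:gluing}
\RHom(V'_n,F_t)=k^2,\qquad\RHom(F'_u,V_n)=k^2[-1],\qquad\RHom(\omega V_n,F'_u)=k^2.
\end{equation}
The first two identities say that the derived restriction of $\cE$ to any fibre of either projection is a sheaf of length~2. Hence $\cE$ is a sheaf which is flat over both factors \cite[lemma~4.3]{Bri}, and it is a locally free sheaf bimodule of rank~2.

Put $Y=\qgr\mathbb S(\cE)$. For $n\ll0$ the collection $(V'_n,V'_{n+1},V_0,V_1)$ is full and strong, and its endomorphism algebra is determined by~$\cE$. The same holds for its counterpart on~$Y$. So we can identify $\Db(X)$ with $\Db(Y)$, matching these collections.

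It remains to compare the hearts. Put $\cW_0=\Phi(\coh\PP^1)$, $\cW_1=\cW$ and $\cW_{j+2}=\omega\cW_j$. By Serre duality $\cW_{j+1}$ generates the right orthogonal of~$\cW_j$, so $\cW_j$ generates $f_j^*\Db(\PP^1)$ for all~$j$. Autoequivalences of $\Db(\PP^1)$ preserve $\coh\PP^1$ up to shift, so $f_j^*(\coh\PP^1)=\cW_j[d_j]$, with $d_0=0$. The morphisms from a line bundle in copy $j+1$ to a skyscraper in copy $j$ are nonzero and lie in degree~0. This holds on $Y$ by the description of the gluing functors, and on $X$ by \eqref{eq:gluing}. Hence $d_j=0$ for all~$j$.

The union of the $\cW_j$ thus lies in both hearts, and it is detecting in $\coh Y$. It is detecting in $\coh X$ by lemma~\ref{lem:detect}(2), applied to $G_n=\omega^nV_{-Nn}$ for $N\gg0$. Indeed, $Nc(F_t)-K$ is then a positive combination of $H$ and~$D$. We conclude by lemma~\ref{lem:detect}(1).
\end{proof}

\subsection{The case $C^2=-1$}\label{subsec:blowup}

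Write $e=c(C)$ and $h=D$. By lemma~\ref{lem:lattice} the surface is of type $\mathrm B_m$, with $K=-3h+me$ and $m=-K\cdot C\geq1$. Fix an exceptional semistable sheaf $V$ of minimal rank~$r$. Let $E$ be the sheaf of the form $\omega^iC$ with $0\leq\sigma_V(E)<1$, and put $E_j=\omega^{-j}E$. For an ordinary blowup $E_j$ is the line bundle of degree $j-1$ on the exceptional curve. We call a sheaf \emph{nonpositive} if it has a finite filtration with factors $E_j$, $j\leq0$.

\begin{lemma}\label{lem:vertical}
\begin{enumerate}
\item The stable vertical sheaves are the $E_j$. They are exceptional, and $E_{j-1}\subset E_j$.
\item Every sheaf $G$ has a subsheaf $G^\circ$ such that $\Hom(G^\circ,E)=0$ and $G/G^\circ$ is nonpositive.
\item We have $\RHom(V,E)=0$, and hence $\sigma_V(E_j)=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $E_j$ are curves, hence stable. A stable vertical sheaf $F$ has $\End(F)=k$ and $\Ext^2(F,F)=0$. So $-F^2\leq1$, which means that $c(F)=e$ and that $F$ is exceptional. Choose $j$ with $\sigma_V(E_{j-1})<\sigma_V(F)\leq\sigma_V(E_j)$. Then $\Ext^2(E_j,F)=0$ and $\chi(E_j,F)=1$, so there is a nonzero map $E_j\to F$. By stability it is an isomorphism. The same computation gives a nonzero map $E_{j-1}\to E_j$.

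(2) Suppose that $\Hom(G,E_{j-1})=0$. The image of the coevaluation $G\to\Hom(G,E_j)^*\otimes E_j$ has no quotient $E_i$ with $i<j$. So it is a direct sum of copies of $E_j$, and the coevaluation is surjective. As $E_j$ is exceptional, the kernel has no nonzero map to~$E_j$.

For arbitrary $G$ the subspaces $\Hom(G,E_j)\subseteq\Hom(G,E)$, $j\leq0$, have zero intersection, so they vanish for $j\ll0$. Finitely many steps of the above construction now produce~$G^\circ$.

(3) By lemma~\ref{lem:natural} we have $\Hom(V,E_{-1})=0$ and $\RHom(V,E)=k^a$, with $0\leq a<rm$. So there is an exact sequence $0\to V^\circ\to V\to E^{\oplus a}\to0$. The sheaf $V^\circ$ is rigid by lemma~\ref{lem:mukai}(2), hence exceptional by lemma~\ref{lem:minimal}. Since $\chi(V^\circ,V^\circ)=1+a(rm-a)$, we get $a=0$.
\end{proof}

In particular $\chi(V,F)\leq0$ if $F$ is nonpositive. If on the other hand $F$ is vertical and $\Hom(F,E)=0$, then all its Harder--Narasimhan factors have $\sigma_V\geq1$.

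We normalise degrees by $\deg G=h\cdot(c(G)-(\rk G)\nu(V))$ and $\mu=\deg/\rk$. Thus $\mu(V)=0$ and $\mu(\omega V)=-3$. The first part of the next lemma is an inequality in the style of Dr\'ezet--Le Potier \cite{DLP}.

\begin{lemma}\label{lem:DLP}
\begin{enumerate}
\item If $G$ is stable of slope $\beta$, then
\[
\chi(V,G)\leq\tfrac12r(\rk G)\bigl(\beta^2+3\beta+r^{-2}+\lambda(G^\circ)\bigr).
\]
\item The sheaf $V$ is stable, and every saturated subsheaf of $V^{\oplus n}$ of slope~0 is a direct summand of the form~$V^{\oplus i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sheaf $G^\circ$ is again stable of slope $\beta$, and $\chi(V,G)\leq\chi(V,G^\circ)$. Write $\nu=\nu(G^\circ)-\nu(V)=\beta h+te$. By \eqref{eq:RR0} we have $t\rk G=\chi(G^\circ,E)\leq0$. Hence
\[
\nu^2-K\cdot\nu=\beta^2+3\beta-t^2+mt\leq\beta^2+3\beta,
\]
and we apply \eqref{eq:RR}.

(2) As $\chi(V,V)=1$, some stable factor $G$ of $V$ has $\chi(V,G)\geq(\rk G)/r$. Then $\lambda(G^\circ)\geq r^{-2}$ by~(1). So $G^\circ$ is exceptional and $\rk G=r$, i.e.\ $V$ is stable.

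Let $N\subseteq V^{\oplus n}$ be saturated of slope~0, and let $N_1\subseteq N$ be stable of slope~0. Some projection $N_1\to V$ is injective, with vertical cokernel~$Q$. As $\Hom(Q,E)=0$, lemma~\ref{lem:natural} gives $\Ext^1(Q,V)^*=\Ext^1(V,\omega Q)=0$. So $N_1\to V^{\oplus n}$ extends to a map $V\to V^{\oplus n}$. This map is a split injection, and it lands in $N$ because $N$ is saturated. Now use induction on~$n$.
\end{proof}

The derived category of the contracted surface should be $\cD={}^\perp E=E_1^\perp$. It contains $V$, and we consider
\[
\cK=\langle V,E_1\rangle^\perp={}^\perp\langle\omega V,E\rangle,\qquad\text{so that}\qquad\Db(X)=\langle\cK,V,E_1\rangle.
\]

For $-3<\beta<0$ let $\cT_\beta$ consist of the sheaves $G$ with $\Hom(G,E)=0$ and all slopes $>\beta$. It is closed under quotients and extensions. As $\coh X$ is noetherian, it is therefore part of a torsion pair $(\cT_\beta,\cF_\beta)$. For any sheaf $G$, let $G_{>\beta}\subseteq G$ be made up of the torsion and the Harder--Narasimhan factors of slope $>\beta$. The $\cT_\beta$-part of $G$ lies between $(G_{>\beta})^\circ$ and~$G_{>\beta}$. In particular the sheaves in $\cF_\beta$ have nonpositive torsion and slopes $\leq\beta$.

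Let $\cB_\beta=\langle\cF_\beta[1],\cT_\beta\rangle$ be the tilted heart \cite{HRS}. We restrict it to $\cK$ by the method of \cite{BLMS}. Put $\gamma=-\frac32$.

\begin{lemma}\label{lem:finite}
The t-structure with heart $\cB_\beta$ restricts to~$\cK$. The heart $\cB_\gamma\cap\cK$ has finite length, with two simple objects.
\end{lemma}

\begin{proof}
For $P\in\{V,E_1\}$ both $P$ and $\omega P[1]$ lie in~$\cB_\beta$. By Serre duality $\Hom(P,G[i])=0$ for $G\in\cB_\beta$ and $i\neq0,1$. So the spectral sequence computing $\RHom(P,-)$ from the $\cB_\beta$-cohomology objects degenerates, and $\cK$ is closed under truncation.

The function $\deg-\gamma\rk$ is nonnegative on $\cB_\gamma$ and has discrete image. Suppose that it vanishes on $G\in\cB_\gamma\cap\cK$. Then $\cH^0G$ is vertical with no maps to~$E$. The sheaf $\cH^{-1}G$ has nonpositive torsion $F$, and $G'=\cH^{-1}G/F$ is zero or semistable of slope~$\gamma$. In the identity
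\[
0=\chi(V,G)=\chi(V,\cH^0G)-\chi(V,F)-\chi(V,G')
\]
the first term is positive unless $\cH^0G=0$, and the second is nonnegative. The third is positive unless $G'=0$, by lemma~\ref{lem:DLP}(1) and \eqref{eq:bogomolov}, because $\gamma^2+3\gamma+2<0$. So $G=F[1]$, and $\chi(G,E)=0$ gives $G=0$.

Hence the heart has finite length. The number of simple objects is the rank of $\Kz(\cK)$, which is~2.
\end{proof}

\begin{lemma}\label{lem:simples}
The simple objects of $\cB_\gamma\cap\cK$ are $S$ and $T[1]$, where $S$ and $T$ are exceptional semistable sheaves with $-3<\mu(T)<\gamma<\mu(S)<0$. They form a full exceptional collection $(T,S)$ in~$\cK$.
\end{lemma}

\begin{proof}
\emph{Step 1: the cohomology sheaves of objects of $\cK$ have slopes in each of the intervals $(\gamma,0)$ and $(-3,\gamma)$.} We write $\mathrm L$ and $\mathrm R$ for left and right mutations.

For $n\gg0$ the number $N=\dim\Hom(V,\cO(n))$ grows at least quadratically in $n$, whilst $\deg\cO(n)$ is linear. So the kernel $M$ of the evaluation $V^{\oplus N}\to\cO(n)$ has $\mu(M)>\gamma$. It is saturated and contains no direct summand $V$ of $V^{\oplus N}$. By lemma~\ref{lem:DLP}(2) its largest slope lies in $(\gamma,0)$. As $\RHom(V,E)=0$, the sheaf $M$ agrees with $\cH^{-1}(\mathrm L_V\mathrm R_E\cO(n))$ modulo vertical sheaves, and $\mathrm L_V\mathrm R_E\cO(n)\in\cK$.

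Dually, let $M'$ be the cokernel of the coevaluation $\cO(-n)\to\Hom(\cO(-n),\omega V)^*\otimes\omega V$. For $n\gg0$ its smallest slope is less than $\gamma$, and by lemma~\ref{lem:DLP}(2) it is greater than~$-3$. Modulo vertical sheaves $M'$ agrees with $\cH^1(\mathrm R_E\mathrm R_{\omega V}\cO(-n))$, and $\mathrm R_E\mathrm R_{\omega V}\cO(-n)\in\cK$.

\emph{Step 2: the shape of the simple objects.} Let $G$ be simple in $\cB_\gamma\cap\cK$. For $\beta>\gamma$, the truncation triangle of $G$ with respect to $\cB_\beta$ is $G'\to G\to P$, where $P\in\cT_\gamma\cap\cF_\beta$ is the $\cF_\beta$-part of $\cH^0G$ and $G'\in\cB_\gamma\cap\cB_\beta$. By lemma~\ref{lem:finite} this is a short exact sequence in $\cB_\gamma\cap\cK$. Hence $G\in\cB_\beta$ or $G\in\cT_\gamma\cap\cF_\beta$. Similarly, for $\beta<\gamma$ we have $G\in\cB_\beta$ or $G[-1]\in\cT_\beta\cap\cF_\gamma$.

By step~1 the t-structure on $\cK$ changes when $\beta$ moves from $\gamma$ towards $0$, and also when it moves towards~$-3$. So the second alternative occurs on both sides. Thus the simple objects are $S$ and $T[1]$, for sheaves $S$ and $T$ with nonpositive torsion, whose slopes lie in $(\gamma,0)$ resp.\ $(-3,\gamma]$. As $\deg-\gamma\rk$ is positive on simple objects, both sheaves have positive rank and $\mu(T)<\gamma$. Each of them has only one slope, since both alternatives would fail for a $\beta$ separating two slopes.

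\emph{Step 3: exceptionality.} For $P,P'\in\{S,T\}$, a map $P\to\omega P'$ lands in $\tors(\omega P')$ by slopes. It is therefore zero, because $\Hom(P,E)=0$. So $\Ext^2(P',P)=0$. As $S$ and $T[1]$ are distinct simple objects we also have $\Hom(S,T)=\Ext^1(S,T)=0$. Hence the triangulated categories generated by $T$ and by $S$ form a semiorthogonal decomposition of~$\cK$. By unimodularity $\chi(S,S)=\pm1$.

The category generated by $S$ has a Serre functor, and a bounded heart of finite length whose only simple object is~$S$. The image of $S$ under this Serre functor has no negative self-extensions. Any two nonzero objects of the heart have a nonzero map between them, so this image is concentrated in one degree. Its class generates the Grothendieck group, so it is a shift of~$S$. The dimensions of the $\Ext^i(S,S)$ are thus palindromic. This rules out the sequence $(1,2)$, which corresponds to $\chi(S,S)=-1$. So $S$ is exceptional, and the same holds for~$T$.

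\emph{Step 4: there is no torsion.} Let $F=\tors S$. By lemma~\ref{lem:mukai}(2) it is rigid, and
\[
1=\theta(S)=\theta(F)+\theta(S/F)+(\rk S)\kappa(F).
\]
Here $\theta(S/F)\geq1$ by semistability. Moreover $\theta(F)\geq0$, by the same lemma applied to the Harder--Narasimhan filtration of~$F$. So $\kappa(F)=0$, and $F=0$ as it is nonpositive. The same argument applies to~$T$.
\end{proof}

We can now identify the contracted surface.

\begin{proposition}\label{prop:plane}
We have $r=1$. There are exceptional torsion free sheaves $L_i\in\cD$ of rank~1 for $i\leq0$, with $\nu(L_i)=\nu(V)+ih$, a quadratic 3-dimensional Artin--Schelter regular algebra $R$, and an equivalence $\cD\cong\Db(\qgr R)$ which sends $L_i$ to~$R(i)$.
\end{proposition}

\begin{proof}
Write $\mu(S)=-x$ and $\mu(T)=y-3$, so that $0<x,y<\frac32$, and put $z=x+y$. The ranks $r_S$ and $r_T$ of $S$ and $T$ are at least~$r$. As $T,S,V\in\cD$, their classes $\nu$ differ by multiples of~$h$. So \eqref{eq:RR} turns $\chi(V,S)=\chi(V,T)=\chi(S,T)=0$ into
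\[
x(3-x)=r^{-2}+r_S^{-2},\qquad y(3-y)=r^{-2}+r_T^{-2},\qquad z(3-z)=r_S^{-2}+r_T^{-2}.
\]
The first two equations give $x,y\leq1$. We have $z(3-z)\leq x(3-x)$ and $z>x$, so $z\geq3-x$, i.e.\ $2x+y\geq3$. Hence $x=y=1$ and $r=r_S=r_T=1$.

Put $L_0=V$, $L_{-1}=S$ and $L_{-2}=T$, and repeat the construction with $L_{-1}$ in the place of~$V$. Two exceptional torsion free sheaves of rank~1 with the same $\nu$ are isomorphic. Indeed, they have the same class, so $\chi=1$ and $\Ext^2=0$ give a nonzero map, which is injective with cokernel of class zero. By induction we obtain sheaves $L_i$ such that $(L_{i-2},L_{i-1},L_i)$ is a full exceptional collection in $\cD$ for every $i\leq0$.

Let $M=\mathrm L_{L_{i-1}}L_i$. Then $\mathrm L_{L_{i-2}}M=L_{i-3}[d]$, where $d$ is determined by $\RHom(L_i,L_{i-3}[d])=k$. Since $\chi(L_i,L_{i-3})=1$ and $\Hom(L_i,L_{i-3})=0$, we have $d=2$. It follows that $\cH^0M$ is a direct sum of copies of~$L_{i-2}$. On the other hand, $\cH^0M$ is an extension of $\Ext^1(L_{i-1},L_i)\otimes L_{i-1}$ by the cokernel of the evaluation $\Hom(L_{i-1},L_i)\otimes L_{i-1}\to L_i$. This cokernel is torsion, because $\chi(L_{i-1},L_i)=3$ and $\Ext^2(L_{i-1},L_i)=0$. So it vanishes, and comparing slopes gives $\cH^0M=0$. The two mutation triangles now combine into an exact sequence
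\[
0\to L_{i-3}\to L_{i-2}^{\oplus3}\to L_{i-1}^{\oplus3}\to L_i\to0.
\]
By induction on $j$ it follows that $\Ext^{>0}(L_i,L_j)=0$ for $i-2\leq j\leq0$.

The $L_i$ thus extend by periodicity to a geometric helix in~$\cD$, with three morphisms between consecutive objects. Its $\ZZ$-algebra is quadratic Artin--Schelter regular of dimension~3 \cite{BoPo}. Every such $\ZZ$-algebra is the one associated to a graded quadratic Artin--Schelter regular algebra~$R$ \cite[theorem~4.2.2]{VdBquadrics}. Matching $(L_{-2},L_{-1},L_0)$ with the Beilinson collection of $\qgr R$ gives the equivalence, and the other $L_i$ are matched by mutation.
\end{proof}

Let $P=\mathrm R_EE_1\in\cD$, so that $\RHom(G,P)=\RHom(G,E_1)$ for $G\in\cD$. This is the point to which the curve is contracted.

\begin{lemma}\label{lem:point}
The object $P$ corresponds to a simple object of $\qgr R$, with constant Hilbert polynomial~$m$.
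\end{lemma}

\begin{proof}
By lemma~\ref{lem:natural} we have $\RHom(L_i,P)=k^m$ for all $i\leq0$. So $P$ lies in $\qgr R$ and has Hilbert polynomial~$m$. Let $P'$ be a nonzero subobject in $\qgr R$, with Hilbert polynomial $m'\leq m$. We regard it as a complex on $X$, with cohomology sheaves~$\cH^j$.

For $i\ll0$ we have $\RHom(L_i,P')=k^{m'}$, and $\Ext^2(L_i,\cH^j)=0$ by slopes. So the spectral sequence for $\RHom(L_i,P')$ degenerates. Hence $\chi(L_i,\cH^j)$ stays bounded as $i\to-\infty$, and all $\cH^j$ are vertical. Moreover $\Hom(L_i,\cH^j)=0$ for $j\neq0$, and $\dim\Hom(L_i,\cH^0)\leq m'$.

As $P'\in{}^\perp E$, its top cohomology sheaf has no maps to~$E$. So it has $\chi(L_i,-)>0$, and it must be~$\cH^0$. The inclusion $P'\to P$ then gives a nonzero map $\cH^0\to E_1$. Thus $\cH^0$ has dimension~1, and all its Harder--Narasimhan factors have slope at least~1. It follows that $m\leq\chi(L_i,\cH^0)\leq m'$, so $P'=P$.
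\end{proof}

\begin{proposition}\label{prop:blowup}
If $m\geq2$, then $\coh X\cong\coh b^*\cS$ for a Belmans--Presotto order $b^*\cS$ of degree~$m$. If $m=1$, then there is a curve $C'$ with $C'^2=0$ and $K\cdot C'<0$.
\end{proposition}

\begin{proof}
Let $m\geq2$. By lemma~\ref{lem:point} the plane $\qgr R$ has a fat point. A noncommutative plane with a fat point is finite over its center, by Artin \cite{Artin} and Itaba--Mori \cite[theorem~1.3]{IM}. More precisely, $R$ becomes finite over its center after a Zhang twist, which does not change its $\ZZ$-algebra.

So the construction of \cite[section~3]{BP} applies. We have $\qgr R\cong\coh\cS$ for a maximal order $\cS$ of degree $m$ on $\PP^2$, and $P$ is the simple module at a point outside the ramification locus. Let $b\colon\mathbb F_1\to\PP^2$ be the blowup in this point, with exceptional curve~$Z$. It is shown there that $\mathbf Lb^*$ is fully faithful, and that
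\[
(b^*R(-2),\,b^*R(-1),\,b^*R,\,b^*P)
\]
is a full strong exceptional collection in $\Db(b^*\cS)$, with $\Hom(b^*R(i),b^*P)=\Hom(R(i),P)$. Its endomorphism algebra is therefore that of the full strong exceptional collection $(L_{-2},L_{-1},L_0,E_1)$ on~$X$. We get an equivalence $\Db(X)\cong\Db(b^*\cS)$, which sends $L_i$ to the sheaf $b^*R(i)$ for all $i\leq0$.

The Serre functor of $\Db(b^*\cS)$ is the twist by the invertible bimodule $(b^*\omega_\cS)(Z)$, followed by~$[2]$. Hence the objects $\omega^nL_i$ lie in both hearts. They are detecting in $\coh X$ by lemma~\ref{lem:detect}(2), applied to $G_n=\omega^nL_{-Nn}$ for $N\gg0$, as $Nh-K$ is then a positive combination of $H$ and~$h$. If $F$ is a nonzero $b^*\cS$-module, then $b_*(\omega^{-n}F)\neq0$ for $n\gg0$, because $-Z$ is relatively ample. This pushforward receives a nonzero map from $R(i)$ for $i\ll0$, so $\Hom(\omega^nb^*R(i),F)\neq0$. By lemma~\ref{lem:detect}(1) the two hearts agree.

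Now let $m=1$. A nonzero map $L_0\to E_1$ is surjective, by the proof of lemma~\ref{lem:vertical}(2). Let $L'$ be its kernel. As $\Hom(L_{-1},L_0)=k^3$ and $\Hom(L_{-1},E_1)=k$, there is an injection $L_{-1}\to L'$, whose cokernel has class $h-e$. All but one of its components are vertical, and the remaining component $C'$ has class $h-\beta e$ with $\beta\geq1$. Then
\[
C'^2=1-\beta^2,\qquad K\cdot C'=\beta-3,
\]
and $\chi(L_i,C')>0$ for $i\ll0$. Lemma~\ref{lem:curves} excludes $\beta=2$, and lemma~\ref{lem:adjunction} excludes $\beta\geq3$. So $\beta=1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $C$ be a curve as in proposition~\ref{prop:extremal}.

Suppose that $C^2=-1$. Then $X$ is of type $\mathrm B_m$ with $m\geq1$. If $m\geq2$, then $X$ is a Belmans--Presotto blowup by proposition~\ref{prop:blowup}. If $m=1$, the same proposition gives a curve to which proposition~\ref{prop:ruled} applies. As $K^2=8$, the surface $X$ is then a noncommutative Hirzebruch surface.

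Suppose that $C^2=0$, and apply proposition~\ref{prop:ruled}. If $K^2=8$, then $X$ is of type $\mathrm A$ or $\mathrm B_1$, and it is a noncommutative Hirzebruch surface. Otherwise $X$ is of type $\mathrm B_2$ and has a curve to which the previous paragraph applies.

In neither case is $X$ of type~$\mathrm B_0$.
\end{proof}

\begin{remark}
The case $r'=2$ of proposition~\ref{prop:ruled} is the half ruled structure found in \cite{TP,BP}. That such a surface is also a blowup agrees with the explicit comparison in \cite{BPV}, which we did not use.
\end{remark}

\begin{remark}\label{rem:kodaira}
The hypothesis on the Kodaira dimension cannot be read off from the Euler form: a fake quadric with even intersection form has a numerical Grothendieck group of type~$\mathrm A$. We have not proved that it follows from the fullness of the exceptional collection. Such a statement would be a noncommutative version of Orlov's rationality conjecture, which for collections of line bundles on commutative surfaces is proved in \cite{LZ}.
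\end{remark}

\end{document}
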